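\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{propo}[lemma]{Proposition}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\aN}{{}^\ast\mathbb N}
\newcommand{\aZ}{{}^\ast\mathbb Z}
\newcommand{\M}[1]{\mathsf M_{#1}}
\newcommand{\D}{\mathsf D(\aN)}
\newcommand{\bor}{\le_{\mathtt B}}
\newcommand{\bol}{<_{\mathtt B}}
\newcommand{\cdr}{\le_{\mathtt{CD}}}
\newcommand{\nbor}{\not\le_{\mathtt B}}
\newcommand{\ncdr}{\not\le_{\mathtt{CD}}}
\newcommand{\wid}{\operatorname{\mathtt{wid}}}
\newcommand{\cA}{\mathcal A}
\newcommand{\vt}{\vartheta}
\newcommand{\sq}{\subseteq}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}}

\title{A short proof of the reducibility theorem\\
for monadic equivalence relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

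\begin{document}
\maketitle

\begin{abstract}
Kanovei and Reeken classified the relations $|x-y|\in U$, where $U$ is
an additive countably determined cut in $\aN$, under Borel and
countably determined reducibility. We give a short proof of their
theorem in full. One pigeonhole argument yields all the
non-reducibility statements except one, which is a matter of
cardinality. One construction yields all the Borel reductions.
Countably cofinal and countably coinitial cuts are treated together.
\end{abstract}

Descriptive set theory can be developed in a countably saturated
nonstandard universe, with internal sets as the starting point; see
Keisler, Kunen, Miller and Leth~\cite{kkml}. Besides the Borel sets,
it studies the larger class of countably determined (CD) sets of
Henson~\cite{he}. Each of the two classes gives a notion of
reducibility between equivalence relations.

The central result of Kanovei and Reeken \cite[Theorem~6]{kr}
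describes both notions for the \textbf{monadic} relations, that is,
the congruences of $\aN$ modulo additive CD cuts. These relations form
two chains, according to whether the cut is countably cofinal or
countably coinitial, and the position in a chain depends on how fast
the cut is approached. Earlier, Jin~\cite{j} had determined which
monadic relations have CD transversals. The later papers
\cite{eff,klr} express the classification through an invariant called
the \textbf{width} of a cut, and \cite{eff} extends it to a wider
class of cuts and maps.

This note gives a simpler proof of the theorem (Theorem~\ref{T}
below). The proof in \cite[\S\S\,9--12]{kr} translates monadic
relations into relations on dyadic sequences and analyses tree
representations of a supposed reduction. It has separate
non-reducibility arguments for two cofinal cuts, for two coinitial
cuts (left to the reader), for CD maps from a fast cofinal cut to a
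coinitial one, and for Borel maps. We replace these four by
Proposition~\ref{key}. A reduction is internal on a set of fairly high
density, and counting the points of that set in a single interval
shows at once that the width cannot decrease and that the type of the
cut cannot change. In the positive direction, the explicit
formula~\eqref{g} replaces the recursive matching of two sequences
in~\cite{kr}, and no translation into dyadic relations and back is
needed. These comparisons refer to the proof in~\cite{kr}. We know of
no shorter one, but have not compared the proofs in \cite{eff,klr} in
detail.

Several ingredients are old. They include the width, the covering of a
CD map by internal maps \cite{kkml}, and the idea of building a
reduction by moving binary digits after a correction for
carries~\cite{kr}. The others are credited where they occur. All are
proved here: apart from the basic principles of nonstandard analysis,
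we use only the Loeb measure.

\section{Notation}

\head{Nonstandard setup.}
The nonstandard universe is countably saturated. \textsf{Saturation}
is the statement that a countable family of internal sets with the
finite intersection property has a common element. It implies that
every $\N$-sequence in an internal set extends to an internal
sequence. Intervals are taken in $\aN$, and $\#X$ is the number of
elements of a hyperfinite set~$X$.

\head{Borel and countably determined sets.}
The \emph{Borel} subsets of $\aN$ or $\aN\times\aN$ form the
$\sigma$-algebra generated by the internal subsets. Countable unions
of internal sets are called $\Sigma^0_1$, and their complements
$\Pi^0_1$. By \textsf{Saturation}, a set in both classes is internal.

Let $\cA$ be a countable Boolean algebra of internal sets. The
\emph{atom} of a point is the intersection of all members of $\cA$
containing it. We say that $\cA$ \emph{determines} $X$ if $X$ is a
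union of atoms, and that $X$ is \emph{CD} if some such $\cA$
determines it. Countably many CD sets can be determined by one
algebra, so Borel sets are CD. Both classes are closed under preimages
by internal maps. A map is Borel, or CD, if its graph is.

We use Loeb's theorem~\cite{l} in the following form. For
$1\le H\in\aN$, the standard part of $\#X/H$ extends from the internal
sets $X\sq[0,H)$ to a $\sigma$-additive measure on the Borel subsets
of $[0,H)$, and every Borel set of positive measure has an internal
subset of positive measure.

\head{Reducibility.}
Let $\mathsf E,\mathsf F$ be equivalence relations on $\aN$. A
\emph{reduction} of $\mathsf E$ to $\mathsf F$ is a map
$\vt:\aN\to\aN$ with
$x\,\mathsf E\,y\iff\vt(x)\,\mathsf F\,\vt(y)$. We write
$\mathsf E\bor\mathsf F$, resp.\ $\mathsf E\cdr\mathsf F$, if there is
a Borel, resp.\ CD, reduction, and $\bol$ for the strict part
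of~$\bor$. Equality on $\aN$ is denoted by $\D$. A relation
$\mathsf E$ is \emph{B-smooth} if $\mathsf E\bor\D$, and
\emph{CD-smooth} if $\mathsf E\cdr\D$.

\head{Cuts.}
A \emph{cut} is an initial segment of $\aN$; it is \emph{additive} if
it is closed under addition. Call $U$ \emph{admissible} if it is an
additive CD cut and $\N\sq U\ne\aN$.\footnote{This omits only the
degenerate additive cuts $\emptyset$, $\{0\}$ and $\aN$. The cut
$\{0\}$ gives equality and is tacitly omitted in~\cite{kr} as well.}
Such a cut is external. It is \emph{countably cofinal} if it has a
countable cofinal subset, and \emph{countably coinitial} if
$\aN\setminus U$ has a countable coinitial subset. We call these the
two \emph{types}. Cuts of the first type are $\Sigma^0_1$, hence not
$\Pi^0_1$. Cuts of the second type are $\Pi^0_1$, hence not
$\Sigma^0_1$.

\begin{lemma}[cf.\ {\cite[\S\,1]{kr}}]\label{type}
Every admissible cut $U$ is of one of the two types.
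\end{lemma}

\begin{proof}
Let $\cA$ determine $U$, and suppose that $U$ is not countably
coinitial. Then some $x\notin U$ lies below all those numbers
$\min P$, $\emptyset\ne P\in\cA$, which are outside~$U$. Thus
$\min P\in U$ whenever $x\in P\in\cA$. If these minima had a bound
$u\in U$, the atom of $x$ would meet $[0,u]$ by \textsf{Saturation}.
But this atom is disjoint from $U$. So the minima are cofinal in~$U$.
\end{proof}

\section{Monadic equivalence relations}

For an admissible cut $U$, let $x\,\M U\,y$ mean that $|x-y|\in U$.
The classes of $\M U$ are called \emph{$U$-monads}. The cuts
\[
c\N=\bigcup_{n\in\N}[0,cn)\quad(c\ge1),\qquad
c/\N=\{x:nx<c\text{ for all }n\in\N\}\quad(c\text{ infinite})
\]
are \emph{slow}, and all other admissible cuts are \emph{fast}.

Let $U,V$ be admissible cuts of the same type. By additivity we can
write $U=\bigcup_n[0,2^{a_n})$ and $V=\bigcup_k[0,2^{b_k})$ with
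strictly increasing exponents, or else $U=\bigcap_n[0,2^{a_n})$ and
$V=\bigcap_k[0,2^{b_k})$ with strictly decreasing exponents. Here
$n,k$ range over $\N$. The relation $U\preccurlyeq V$ of~\cite{kr}
means that, for some such sequences,\footnote{For decreasing sequences
the two sides of $\preccurlyeq$ are interchanged in the definition
printed in \cite[\S\,8]{kr}. We use the orientation required by the
remark and the theorem which follow it there, in which slow cuts are
least.}
\begin{equation}\label{prec}
\forall k\ \exists n\ \forall n'>n\ \exists k'>k\
\bigl(|a_{n'}-a_n|\le|b_{k'}-b_k|\bigr).
\end{equation}
We write the \emph{width} (cf.\ \cite{eff,klr}) as a set of
multipliers:
\[
\wid U=\{t\in\aN: tu\in U\text{ for all }u\in U\}.
\]
This is an additive cut, and $\N\sq\wid U\sq U$.

\begin{theorem}[Kanovei and Reeken]\label{T}
Let $U,V$ be admissible cuts. Then $\D\bor\M U$, and the following
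hold.
\begin{enumerate}
\item[\rm(i)]
If $U,V$ have the same type, then $\M U$ and $\M V$ are
$\bor$-comparable, and
\[
\M U\bor\M V\iff\M U\cdr\M V\iff U\preccurlyeq V
\iff\wid U\sq\wid V.
\]
These conditions hold whenever $U$ is slow.
\item[\rm(ii)]
If $U$ is countably cofinal and $V$ is countably coinitial, then
$\M V\ncdr\M U$ and $\M U\nbor\M V$. Moreover, $\M U\cdr\M V$ exactly
when $U$ is slow.
\item[\rm(iii)]
$\M U$ is never B-smooth. It is CD-smooth exactly when $U$ is slow and
countably cofinal.
\item[\rm(iv)]
Given fast cuts $U_n$, $n\in\N$, all of one type, there are fast cuts
$U^-,U^+$ of that type with $\M{U^-}\bol\M{U_n}\bol\M{U^+}$ for
all~$n$.
\end{enumerate}
\end{theorem}

After two lemmas, we prove the negative results in Section~\ref{neg}
and the positive ones in Section~\ref{pos}. They are put together in
Section~\ref{end}.

\section{Two preliminary facts}

\begin{lemma}\label{slow}
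An admissible cut $U$ is slow iff $\wid U=\N$.
\end{lemma}

\begin{proof}
Multiplication by an infinite $t$ takes $c$ out of $c\N$, and takes
$\lceil c/t\rceil$ out of $c/\N$. So slow cuts have width $\N$.

Let $U$ be fast. If the numbers $u_n\ge1$ are cofinal in $U$, use
$u_n\N\subsetneq U$ to choose $v_n\in U$ with $v_n/u_n$ infinite. If
instead the numbers $v_n$ are coinitial in $\aN\setminus U$, use
$U\subsetneq v_n/\N$ to choose $u_n\notin U$ with $v_n/u_n$ infinite.
By \textsf{Saturation} some infinite $t$ satisfies $tu_n\le v_n$ for
all $n\in\N$. In either case $t\in\wid U$.
\end{proof}

Part (a) of the next lemma is from~\cite{kkml}, and part (b) is a weak
form of a theorem of Henson and Ross~\cite{hr}. Part (c) takes the
place of (b) for maps which need not be measurable.

\begin{lemma}\label{int}
Let $\vt:\aN\to\aN$ be a CD map, and let $1\le H\in\aN$.
\begin{enumerate}
\item[\rm(a)]
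There are internal maps $f_n:\aN\to\aN$, $n\in\N$, such that the sets
$D_n=\{x:\vt(x)=f_n(x)\}$ cover $\aN$. These sets are CD, and they are
Borel if $\vt$ is.
\item[\rm(b)]
If $\vt$ is Borel then, for some finite $s\ge1$, there is an internal
$X\sq[0,H)$ such that $\#X\ge H/s$ and $\vt{\restriction}X$ is
internal.
\item[\rm(c)]
In any case, such a set $X$ exists for every infinite $s$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\cA$ determine the graph of $\vt$. For $P\in\cA$, let
$f_P(x)$ be the least $y$ with $\langle x,y\rangle\in P$, or $0$ if
there is none. Given $x$, the atom of $\langle x,\vt(x)\rangle$ lies
in the graph, so it misses the internal set $\{x\}\times[0,\vt(x))$.
By \textsf{Saturation}, so does some $P\in\cA$ containing
$\langle x,\vt(x)\rangle$. Then $f_P(x)=\vt(x)$. Enumerate the maps
$f_P$ as $f_n$, and note that $D_n$ is the preimage of the graph under
$x\mapsto\langle x,f_n(x)\rangle$.

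(b) One of the sets $D_n\cap[0,H)$ has positive Loeb measure. Let $X$
be an internal subset of it of positive measure.

(c) Now let $\cA$ determine all the sets $D_n$. Call $P\in\cA$
\emph{thin} if $\#(P\cap[0,H))<H/s$. Finitely many thin sets cannot
cover $[0,H)$, so by \textsf{Saturation} some $x<H$ belongs to no thin
set. By \textsf{Saturation} again, a single internal $X\sq[0,H)$ with
$\#X\ge H/s$ is included in every $P\in\cA$ containing $x$. So $X$
lies in the atom of $x$, and hence in one $D_n$.
\end{proof}

\section{Obstacles to reducibility}\label{neg}

The main step is a packing estimate, of the kind used to compare
volume growth in metric spaces.

\begin{propo}\label{key}
Let $U,V$ be admissible, and let $\vt$ be a CD reduction of $\M U$ to
$\M V$. Suppose that $\vt$ is Borel or that $U$ is fast. Then
$\wid U\sq\wid V$, and $U,V$ have the same type.
\end{propo}

\begin{proof}
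Take $h\notin U$ and put $H=h!$, so that every nonzero element of $U$
divides $H$. By Lemmas \ref{slow} and~\ref{int}, under either
hypothesis there are $s\in\wid U$, $s\ge1$, and an internal
$X\sq[0,H)$ such that $\#X\ge H/s$ and $\vt{\restriction}X$ is
internal. Define an internal map $\lambda:\aN\to\aN$ by
\[
\lambda(v)=1+\max\{|x-y|:x,y\in X,\ |\vt(x)-\vt(y)|\le v\}.
\]
We claim that, for all $v\in\aN$ and all $t\in\wid U$, $t\ge1$,
\begin{equation}\label{main}
v\in V\ \Longrightarrow\ \lambda(v)\in U\ \Longrightarrow\ tv\in V.
\end{equation}
The first implication holds because the maximum is attained and $\vt$
is a reduction.

For the second, let $u=\lambda(v)\in U$. Then $2stu\in U$, so $[0,H)$
splits into intervals of length $2stu$. One of them contains at least
$2tu\ge tu+1$ points of $X$. Taking every $u$th of these, we get an
internal set of $t+1$ points of $X$ at mutual distances at least $u$.
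By the definition of $\lambda$, their images are at mutual distances
greater than $v$. So the largest and the smallest image differ by at
least $tv$. The points lie in one $U$-monad, so this difference
belongs to $V$. This proves \eqref{main}.

By \eqref{main}, $\wid U\sq\wid V$. With $t=1$ it also gives
$V=\lambda^{-1}(U)$. Hence $V$ is $\Sigma^0_1$ if $U$ is, and
$\Pi^0_1$ if $U$ is.
\end{proof}

Just one negative statement of the theorem is not covered by this
proposition. Its proof is a version of the cardinality argument in
\cite[\S\,11]{kr}.

\begin{lemma}\label{cont}
If $U=c/\N$ and $V$ is an admissible countably cofinal cut, then
$\M U\ncdr\M V$.
\end{lemma}

\begin{proof}
Suppose that $\vt$ is a CD reduction, and take $f_n,D_n$ from
Lemma~\ref{int}. Let $\cA$ determine all $D_n$ and contain the sets
$\{x:x<qc\}$, $q\in\mathbb Q$. Given $x<c$, choose $n$ with
$x\in D_n$. The atom of $x$ lies both in $D_n$ and in the $U$-monad of
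$x$. Hence it is included in the $\Sigma^0_1$ set
$\{y:|f_n(y)-f_n(x)|\in V\}$. By \textsf{Saturation}, so is some
$P\in\cA$ containing $x$. Label $x$ by $\langle n,P\rangle$.

Two points with the same label have $\M V$-equivalent images under
$\vt$, so they lie in one $U$-monad. There are countably many labels.
But the numbers $\lfloor rc\rfloor$, for standard reals $0\le r<1$,
lie in distinct $U$-monads, a contradiction.
\end{proof}

\section{Construction of reductions}\label{pos}

\begin{propo}\label{red}
Let $U,V$ be admissible cuts of the same type. Then $U\preccurlyeq V$
iff $\wid U\sq\wid V$, and in this case $\M U\bor\M V$.
\end{propo}

\begin{proof}
Put $\log U=\{i\in\aZ:\lfloor2^i\rfloor\in U\}$. Let $A=\log U$ in the
countably cofinal case, and $A=\{-i:i\in\aZ\setminus\log U\}$ in the
countably coinitial case. Define $B$ from $V$ in the same way. Then
$A$ and $B$ are initial segments of $\aZ$ without largest elements.
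The sequences $a_n,b_k$ of \eqref{prec}, or their negatives in the
second case, are cofinal in them.

\medskip\noindent\textsl{Part 1: the order $\preccurlyeq$.}
Whichever sequences are chosen, \eqref{prec} says that
\begin{equation}\label{one}
\forall b\in B\ \exists a\in A\ \forall i\in A\quad b+(i-a)\in B.
\end{equation}
For $d\in\aN$ we have $2^d\in\wid U$ iff $d+\log U\sq\log U$ iff
$d+A\sq A$, and likewise for $V$. Since widths are additive,
$\wid U\sq\wid V$ therefore says that
\begin{equation}\label{stab}
\forall d\in\aN\quad(d+A\sq A\ \Longrightarrow\ d+B\sq B).
\end{equation}
We show that both are equivalent to
\begin{equation}\label{two}
\forall b\in B\ \exists a\in A\ \forall i\in A\quad b+2(i-a)\in B.
\end{equation}
Clearly \eqref{two} implies \eqref{one}, and \eqref{one} implies
\eqref{stab} on taking $i=a+d$. Suppose that \eqref{two} fails for
some $b\in B$. Let $\alpha_n$ and $\beta_n$, $n\in\N$, be cofinal in
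$A$ and $B$, and choose $i_n\in A$ with $b+2(i_n-\alpha_n)\notin B$.
Any finitely many of the conditions
\[
0\le d\le i_n-\alpha_n\quad\text{and}\quad b+2d>\beta_n
\qquad(n\in\N)
\]
are satisfied by the least of the differences $i_n-\alpha_n$ involved.
By \textsf{Saturation}, one $d$ satisfies them all. Then $d+A\sq A$
but $b+2d\notin B$, so \eqref{stab} fails.

\medskip\noindent\textsl{Part 2: moving the digits.}
Assume \eqref{two}. Take $\beta_k$, $k\in\N$, cofinal in $B$, and let
$\alpha_k\in A$ witness \eqref{two} for $b=\beta_k$. Larger elements
of $A$ are witnesses too, so we may take the $\alpha_k$ increasing and
cofinal in $A$. Extend both sequences internally to all $k\le K$, for
an infinite $K$, keeping $\alpha_k$ increasing (by overspill). For
$i\in\aZ$ put
\begin{equation}\label{g}
g(i)=\max\{\beta_k+2(i-\alpha_k):
k\le K,\text{ and }k=0\text{ or }\alpha_k\le i\}.
\end{equation}
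If $i\in A$ then only finite indices $k$ take part, so $g(i)\in B$. If
$i\notin A$ then $g(i)>\beta_k$ for all finite $k$, so
$g(i)\notin B$. In the countably coinitial case, replace $g$ by
$i\mapsto-g(-i)$. In both cases $g$ is now an internal map with
\[
g(i+1)\ge g(i)+2,\qquad i\in\log U\iff g(i)\in\log V.
\]
Put $w_i=\lfloor2^{g(i)}\rfloor$ for $i\in\aN$. Then $w_{i+1}\ge4w_i$,
and $w_i\in V$ iff $2^i\in U$. Define an internal map $\varphi$ on
binary expansions by $\varphi(\sum_ix_i2^i)=\sum_ix_iw_i$. If $j$ is
the highest position in which the digits of $x\ne y$ differ, then
$\frac23w_j\le|\varphi(x)-\varphi(y)|\le\frac43w_j$. Therefore
\begin{equation}\label{dig}
\varphi(x)\,\M V\,\varphi(y)\iff2^j\in U.
\end{equation}

\medskip\noindent\textsl{Part 3: carries.}
Call $z\in\aN$ \emph{round} if it is divisible by a power of $2$ lying
outside $U$. A $U$-monad contains at most one round number. Let
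$\rho(x)$ be the round number in the monad of $x$ if there is one, and
let $\rho(x)=x$ otherwise. We claim that $\vt=\varphi\circ\rho$
reduces $\M U$ to $\M V$.

Since $\rho$ preserves monads, it suffices by \eqref{dig} to show that
$y-x\in U$ iff $2^j\in U$, for $x<y$ in the range of $\rho$. If
$2^j\in U$ then $y-x<2^{j+1}\in U$. If $2^j\notin U$ then
$z=2^j\lfloor y/2^j\rfloor$ is round and $x<z\le y$. The monad of $z$
meets the range of $\rho$ only in $z$. So $z-x\notin U$, and hence
$y-x\notin U$.

It remains to check that $\vt$ is Borel. Put $p_m=2^{a_m}$. For cuts
of either type, $z$ is round iff $p_m$ divides $z$ for all large
$m\in\N$, and $|x-z|\in U$ iff $|x-z|<p_m/2$ for all large $m\in\N$.
Let $r_n(x)=p_n\lfloor x/p_n+\frac12\rfloor$ be the multiple of $p_n$
nearest to $x$, and consider the $\Pi^0_1$ sets
\[
E_n=\{x:\ p_m\text{ divides }r_n(x)\text{ and }|x-r_n(x)|<p_m/2
\text{ for all finite }m\ge n\}.
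\]
The monad of $x$ contains a round number iff $x$ belongs to some
$E_n$, and then that number is $r_n(x)$. So $\vt$ agrees with the
internal map $\varphi\circ r_n$ on $E_n$, and with $\varphi$ outside
$\bigcup_nE_n$. Its graph is therefore Borel.
\end{proof}

The only non-Borel reduction we need is given by a result of Jin. In
the proof, residues play the role of the ``profiles'' of
\cite[\S\,6]{kr}.

\begin{lemma}[Jin \cite{j}]\label{jin}
$\M{c\N}$ is CD-smooth for every $c\ge1$.
\end{lemma}

\begin{proof}
Let $\pi:\aZ\to\prod_{1\le m\in\N}\Z/m\Z$ send a number to its
sequence of residues. This homomorphism is injective on $\Z$. Choose a
set $R$ of representatives of the cosets of $\pi(\Z)$, with $0\in R$.
For $x\in\aN$, let $\sigma(x)$ be the unique $y\in x+\Z$ with
$\pi(y)\in R$. It is $0$ for finite $x$, so it always lies in $\aN$.
Clearly $\sigma(x)=\sigma(x')$ iff $x-x'\in\Z$. Whether $y=\sigma(x)$
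depends only on the countably many internal conditions $x-y=k$ and
$y\equiv k\pmod m$, with $k,m$ standard. So $\sigma$ is CD, and
$x\mapsto\sigma(\lfloor x/c\rfloor)$ is a CD reduction of $\M{c\N}$
to~$\D$.
\end{proof}

\section{Proof of the theorem}\label{end}

If $h\notin U$ then the internal map $x\mapsto hx$ reduces $\D$ to
$\M U$. In the same way, if $\vt$ is a Borel (or CD) reduction of a
relation to $\D$, then $h\vt$ is a Borel (or CD) reduction of that
relation to $\M U$. Thus a B-smooth relation is Borel reducible, and a
CD-smooth relation is CD reducible, to every $\M U$ with $U$
admissible.

\medskip
(i) If $\M U\cdr\M V$ then $\wid U\sq\wid V$, by
Proposition~\ref{key} if $U$ is fast and by Lemma~\ref{slow} if $U$ is
slow. Proposition~\ref{red} completes the equivalences. Comparability
follows because any two cuts are comparable by inclusion. Slow cuts
have the least possible width, $\N$.

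\medskip
(ii) We have $\M V\ncdr\M U$ by Proposition~\ref{key} if $V$ is fast,
and by Lemma~\ref{cont} if $V$ is slow. Proposition~\ref{key} also
gives $\M U\nbor\M V$, and gives $\M U\ncdr\M V$ if $U$ is fast. If
$U$ is slow, then $\M U$ is CD-smooth by Lemma~\ref{jin}, so
$\M U\cdr\M V$.

\medskip
(iii) Take an admissible $V$ of the type opposite to that of $U$. If
$\M U$ were B-smooth we would have $\M U\bor\M V$, contrary to (ii).
If $\M U$ is CD-smooth then $\M U\cdr\M V$, so $U$ is countably
cofinal and slow by (ii). The converse is Lemma~\ref{jin}.

\medskip
(iv) For infinite $c$, consider the cuts
\[
W_c=\bigcup_{k\in\N}[0,c^k),\qquad
W'_c=\bigcap_{k\in\N}[0,c^{c-k}).
\]
Both are closed under multiplication by $c$. So they are admissible,
one of each type, and their widths include $W_c$. Multiplication by
any $t\notin W_c$ takes $1$ out of $W_c$, and takes
$\lceil c^c/t\rceil$ out of $W'_c$. Hence both cuts have width exactly
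$W_c$, and both are fast.

By Lemma~\ref{slow}, each $\wid U_n$ contains an infinite number
$t_n$. Choose also $h_n\notin U_n$. By \textsf{Saturation} there are
infinite $a,b$ with $a^a\le t_n$ and $h_n\le b$ for all $n$. Then
$W_a\subsetneq\wid U_n\subsetneq W_b$ for all $n$. By (i), we can take
$W_a,W_b$ or $W'_a,W'_b$ as $U^-,U^+$, according to the type.
\hfill$\square$~(\textsl{Theorem~\ref{T}})

\section{Final remarks}

Parts (i) and (ii) can be summarized as follows. For any admissible
$U,V$, we have $\M U\bor\M V$ iff the cuts have the same type and
$\wid U\sq\wid V$. We have $\M U\cdr\M V$ iff either $\M U\bor\M V$ or
$U$ has the form $c\N$.

Lemma~\ref{int} explains why the two notions are so close. Making a
Borel map internal costs a finite factor in the density of its domain,
and making a CD map internal costs an arbitrarily small infinite
factor. Proposition~\ref{key} tolerates any factor in $\wid U$. So the
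difference can matter only when $\wid U=\N$.

{\small
\begin{thebibliography}{9}

\bibitem{he}
C.~W.~Henson, Unbounded Loeb measures,
\textit{Proc.\ Amer.\ Math.\ Soc.} 1979, 74, pp.\ 143--150.

\bibitem{hr}
C.~W.~Henson and D.~Ross, Analytic mappings on hyperfinite sets,
\textit{Proc.\ Amer.\ Math.\ Soc.} 1993, 118, pp.\ 587--596.

\bibitem{j}
R.~Jin, Existence of some sparse sets of nonstandard natural numbers,
\textit{J.~Symbolic Logic} 2001, 66(2), pp.\ 959--973.

\bibitem{klr}
V.~G.~Kanovei, V.~A.~Lyubetskii, and M.~Reeken,
Reducibility of monadic equivalence relations,
\textit{Mat.\ Zametki} 2007, 81(6), pp.\ 842--854.

\bibitem{kr}
V.~Kanovei and M.~Reeken,
Borel and countably determined reducibility in nonstandard domain,
arXiv:math/0202290, 2002.

\bibitem{eff}
V.~Kanovei and M.~Reeken,
Effective cardinals in the nonstandard universe,
arXiv:math/0512054, 2005.

\bibitem{kkml}
H.~J.~Keisler, K.~Kunen, A.~Miller, and S.~Leth,
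Descriptive set theory over hyperfinite sets,
\textit{J.~Symbolic Logic} 1989, 54, pp.\ 1167--1180.

\bibitem{l}
P.~A.~Loeb, Conversion from nonstandard to standard measure spaces and
applications in probability theory,
\textit{Trans.\ Amer.\ Math.\ Soc.} 1975, 211, pp.\ 113--122.

\end{thebibliography}}

\end{document}
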